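\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=26mm]{geometry}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}
\newcommand{\capE}{\mathcal{E}}
\newcommand{\capI}{\mathcal{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\spt}{\operatorname{spt}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Sharp decay threshold for the nonexistence of minimizers in a generalized liquid drop model with fractional perimeter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the sum of the fractional perimeter and a repulsive potential with a radial non-increasing kernel, and we determine which power decay of the kernel forces large drops to break up. The threshold is $|x|^{-2}$, whatever the dimension and the order of the perimeter. We first show that large minimizers do not exist if the kernel decays like $|x|^{-2}$ or more slowly. Secondly, for exponents $\alpha>2$ arbitrarily close to $2$, we construct a radial non-increasing kernel asymptotic to $|x|^{-\alpha}$ for which minimizers exist for every large volume. Finally, we prove that these minimizers are closed necklaces of droplets which converge, after rescaling, to a round circle.
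\end{abstract}

\tableofcontents

\section{Introduction}\label{secIntro}
We investigate the solvability, for large $m$, of the problem
\begin{equation}\label{problem}
E_{s,g}[m]\coloneqq\inf\left\{\capE_{s,g}(E)\mid E\subset\R^N \text{ measurable},\ |E|=m\right\}.
\end{equation}
Here $N\ge2$, $s\in(0,1)$, and $\capE_{s,g}\coloneqq P_s+V_g$ is the sum of the fractional perimeter and of a repulsive potential,
\[
P_s(E)\coloneqq\int_E\int_{E^c}\frac{dx\,dy}{|x-y|^{N+s}},\qquad V_g(E)\coloneqq\int_E\int_E g(x-y)\,dx\,dy .
\]
The kernel $g$ is non-negative, radial and non-increasing. If $P_s$ is replaced by the classical perimeter, $N=3$ and $g(x)=|x|^{-1}$, one recovers Gamow's model of the atomic nucleus, in which fission corresponds to the absence of large minimizers.

Let us recall what is known for the classical perimeter. For the Riesz kernel $|x|^{-\alpha}$ with $0<\alpha<N$, nonexistence for large volumes was proved by Kn\"upfer and Muratov \cite{KM} if $\alpha<2$, by Lu and Otto \cite{LO} in the physical case, and by Frank and Nam \cite{FN} if $\alpha\le2$; see also \cite{FKN}. Chodosh and Gianocca \cite{CG} have recently found the exact threshold volume in the physical case. The range $\alpha>2$ is a well-known open problem. Mazzoleni, Pratelli and Ruffini \cite{MPR} solved a version of it for unions of lattice cubes, and pointed out that their estimates on general minimizers leave room for cylinder-like shapes. On the other side, large minimizers exist for suitable integrable kernels \cite{Pegon}, and Bronsard, Merlet and Pegon \cite{BMP} found screened kernels with non-radial minimizers. We also refer to \cite{NP,CDR} for the existence problem in generalized models.

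For the fractional perimeter, balls are the minimizers for small volumes when $g$ is a Riesz kernel \cite{FFMMM}, and Onoue \cite{On} proved nonexistence for large volumes when $g(x)=|x|^{-1}$. Novaga and Onoue \cite{NO} asked how the picture depends on the decay of $g$. They proved that minimizers exist for all volumes if $g(x)\le\beta|x|^{-N-s}$ at infinity with $\beta<1$, and that large minimizers approach a ball under a stronger smallness assumption. The reason for existence is that two distant bodies attract each other. When $g$ decays more slowly than $|x|^{-N-s}$, distant bodies repel each other, and it is natural to expect that large drops always split.

In this paper we show that this expectation is correct up to the decay $|x|^{-2}$, and false beyond it. First, we prove nonexistence for large volumes whenever $g(x)\ge c|x|^{-2}$ at infinity, and in fact under an integral condition. This part adapts the arguments of \cite{KM,FKN,FN,On}. Secondly, and this is our main result, for every $2<\alpha<\min\{3,N+s\}$ we construct a radial non-increasing kernel with $g(x)\sim|x|^{-\alpha}$ for which minimizers exist for \emph{all} large volumes. For $N\ge3$ such a kernel is not integrable, and for $N\ge5$ it decays more slowly than the Coulomb kernel. To our knowledge, this is the first rotation-invariant liquid drop functional with a non-integrable repulsion that has arbitrarily large minimizers. Finally, we identify their shape: the diameter grows linearly with the volume, and the rescaled sets converge to a circle.

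The exponent $2$ can be explained heuristically. Consider an infinite straight row of particles at unit distance, held together by short-range bonds. Breaking one bond releases the repulsion $\sum_k k\,g(k)$, which is finite exactly when $\alpha>2$. A finite row can avoid having free ends by closing up into a ring. A ring of $n$ particles loses the interactions at distance larger than $n/2$, but its curvature shortens all the other distances. Both effects are of order $n^{2-\alpha}$, and the second one prevails for $\alpha>2$. Hence one long ring is cheaper than two shorter ones.

There are two obstacles to a proof. A radial interaction which binds particles at a given distance favors regular simplices, and not rows. We overcome this by working on two scales: droplets first assemble into flat molecules, which can be stacked only along their normal. Moreover, the excess energy of a ring tends to zero, while its number of droplets tends to infinity. Thus no error of fixed size per droplet is allowed, although we do not know the shape of the droplets. We deal with this by choosing the tail of $g$ piecewise affine in $|x|^2$, and by a genericity argument. The use of narrow potential wells is borrowed from crystallization theory \cite{Theil}, the use of balanced quadratic energies from the theory of tensegrities \cite{Con}, and the optimality of the circle rests on L\"uk\H{o}'s inequality \cite{Luko,ACFGH}.

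We stress that our kernel is built for the purpose, and that the construction uses the attraction at a distance produced by $P_s$. We do not settle the problem for the pure Riesz kernel, for which we only obtain nonexistence slightly beyond $\alpha=2$. Our results show that, for the fractional perimeter, that problem cannot be decided from symmetry, monotonicity and decay alone.

The paper is organized as follows. Section \ref{secMain} contains the statements, and Section \ref{secPrelim} the basic estimates on minimizers. We prove nonexistence in Section \ref{secNon}. In Section \ref{secPoly} we study the discrete energy of rows and rings. In Section \ref{secExist} we construct the kernel and prove existence, and in Section \ref{secAsym} we prove the convergence to the circle.

\section{Main results}\label{secMain}
We write $g(r)$ for the value of a radial kernel on $\{|x|=r\}$. Our standing assumption is the following.
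\begin{itemize}
\item[(g1)] $g\in L^1_{loc}(\R^N)$ is non-negative, radial, non-increasing, not identically zero, and $g(r)\to0$ as $r\to\infty$.
\end{itemize}
For the nonexistence result we need two more conditions.
\begin{itemize}
\item[(g2)] $\liminf_{r\to\infty}r^{N+s}g(r)>1$.
\item[(g3)] $\int_1^\infty r\,g(r)\,dr=\infty$.
\end{itemize}
Both hold if $g(r)\ge c\,r^{-2}$ for large $r$ and some $c>0$.

\begin{theorem}\label{thmNon}
If $g$ satisfies $(\mathrm{g}1)$, $(\mathrm{g}2)$ and $(\mathrm{g}3)$, then Problem \eqref{problem} has no minimizer for large $m$. If $N\ge3$, there is $\alpha_0=\alpha_0(N,s)>2$ such that the same conclusion holds for $g(x)=|x|^{-\alpha}$ with $0<\alpha<\alpha_0$.
\end{theorem}

In the plane, the first statement covers all Riesz kernels. The next theorem shows that no lower bound $g(r)\ge c\,r^{-\alpha}$ at infinity with $\alpha>2$ implies nonexistence.

\begin{theorem}\label{thmExist}
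Let $N\ge2$, $s\in(0,1)$ and $2<\alpha<\min\{3,N+s\}$. There is a bounded Lipschitz kernel $g$ satisfying $(\mathrm{g}1)$ and
\[
\lim_{|x|\to\infty}|x|^{\alpha}g(x)=1
\]
such that Problem \eqref{problem} has a minimizer for every sufficiently large $m$.

There is also a kernel satisfying $(\mathrm{g}1)$, and equal to $g$ outside a ball, for which Problem \eqref{problem} has no minimizer for large $m$.
\end{theorem}

Our last result describes these minimizers. We denote by $\spt E$ the set of points $x$ such that $|E\cap B_r(x)|>0$ for all $r>0$, and we always assume $E\subset\spt E$.

\begin{theorem}\label{thmAsym}
For the kernel $g$ of Theorem \ref{thmExist} there are constants $e_*\in\R$ and $c,C,R_*>0$ such that
\[
E_{s,g}[m]=e_*m+(c+o(1))\,m^{2-\alpha}\qquad\text{as }m\to\infty.
\]
For large $m$, every minimizer $E_m$ is a union of at least $m/C$ pieces of positive volume, with diameters at most $C$ and mutual distances at least $1/C$. Up to rigid motions, $m^{-1}\spt E_m$ converges in the Hausdorff distance to a planar circle of radius $R_*$.
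\end{theorem}

\section{Preliminary results for minimizers of $\capE_{s,g}$}\label{secPrelim}
We write $\capE$ for $\capE_{s,g}$, and we set $\theta\coloneqq(N-s)/N$. We shall use the fractional isoperimetric inequality $P_s(E)\ge\kappa|E|^\theta$, where $\kappa$ is such that equality holds for balls \cite{FS}. For disjoint sets $A,B$, let $\capI_s(A,B)$ and $\capI_g(A,B)$ be the integrals over $A\times B$ of $|x-y|^{-N-s}$ and $g(x-y)$. Then
\begin{equation}\label{split}
\capE(A\cup B)+2\capI_s(A,B)=\capE(A)+\capE(B)+2\capI_g(A,B).
\end{equation}
Since $g$ is non-increasing, $\capE(tE)\le t^{2N}\capE(E)$ for $t\ge1$.

The following result combines Lemma 3.4, Lemma 5.1 and Theorem 2.5 of \cite{NO}.

\begin{theorem}[\cite{NO}]\label{thmNO}
Assume $(\mathrm{g}1)$ and let $m>0$. Every finite family of sets with total volume $m$ satisfies $\sum_k\capE(E^k)\ge E_{s,g}[m]$, and equality holds for at least one such family.
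\end{theorem}

A family for which equality holds is a \emph{generalized minimizer}, and its members of positive volume are its \emph{components}. A minimizer is a generalized minimizer with one component. Testing with $\lfloor m\rfloor$ equal balls, we get
\begin{equation}\label{Lambda}
E_{s,g}[m]\le\Lambda m\quad\text{for }m\ge1,\qquad \Lambda\coloneqq\sup\{\capE(B)\mid B\text{ a ball},\ 1\le|B|\le2\}.
\end{equation}
The density estimate below follows the standard argument of \cite{CRS,FFMMM}. We include the proof because we need to know how the constants depend on $g$.

\begin{lemma}[Cutting and density]\label{lemBasic}
Assume $(\mathrm{g}1)$, and let $E$ be a component of a generalized minimizer of volume $m\ge1$. For every measurable $A\subset E$,
\begin{align}
\capI_g(A,E\setminus A)&\le\capI_s(A,E\setminus A),\label{cut}\\
P_s(A)+2\capI_g(A,E\setminus A)&\le2\capI_s(A,E\setminus A)+2\Lambda|A|.\label{remove}
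\end{align}
There are $c_0>0$ and $r_0\in(0,1]$, depending only on $N$, $s$ and an upper bound for $\Lambda$, such that
\begin{equation}\label{density}
|E\cap B_{r_0}(x)|\ge c_0\qquad\text{for all }x\in\spt E.
\end{equation}
In particular, $E$ is bounded.
\end{lemma}
\begin{proof}
We may assume that $\capI_s(A,E\setminus A)$ is finite. Replacing $E$ by the two components $A$ and $E\setminus A$, we obtain \eqref{cut} from \eqref{split}.

Next, delete $A$, and let $\capE'$ be the total energy of the remaining family. Dilating all its members to restore the volume, we find
\[
\capE'\ge(1-|A|/m)^2E_{s,g}[m]\ge E_{s,g}[m]-2\Lambda|A|.
\]
This is trivially true also when $|A|=m$. Together with \eqref{split}, it gives \eqref{remove}.

Let $v(r)\coloneqq|E\cap B_r(x)|$, and choose $r_0\le1$ such that $2\Lambda|B_{r_0}|^{s/N}\le\kappa/2$. For $r\le r_0$, inequality \eqref{remove} with $A=E\cap B_r(x)$ yields
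\[
v(r)^\theta\le C\int_{E\cap B_r(x)}(r-|y-x|)^{-s}\,dy .
\]
Hence $\int_0^Rv^\theta\,dr\le CR^{1-s}v(R)$ for $R\le r_0$. The numbers $y_k\coloneqq r_0^{-N}v\big(r_0(1+2^{-k})/2\big)$ therefore satisfy $y_{k+1}\le(C2^ky_k)^{1/\theta}$. Since $1/\theta>1$, they tend to zero if $y_0$ is smaller than a constant depending on $N$ and $s$. In that case $v(r_0/2)=0$, so that $x\notin\spt E$.
\end{proof}

If the kernel has a long plateau, minimizers split into small pieces.

\begin{lemma}[Decomposition into droplets]\label{lemDrop}
There are $C_0,R_1\ge2$, depending only on $N$ and $s$, with the following property. Assume $(\mathrm{g}1)$, $g\le2$, and $g\ge1$ in $B_R$ with $R\ge R_1$. Then every component $E$ of a generalized minimizer of volume $m\ge1$ is a finite union of sets, called \emph{droplets}, with volumes in $[C_0^{-1},C_0]$, diameters at most $C_0$ and mutual distances at least $2$. Moreover,
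\begin{equation}\label{massbound}
|E\cap B_r(y)|\le C_0(1+r/R)^N\qquad\text{for all }y\in\R^N,\ r>0.
\end{equation}
\end{lemma}
\begin{proof}
Since $g\le2$, the constants $\Lambda$, $c_0$, $r_0$ are controlled by $N$ and $s$. Let $x\in\spt E$ and $A=E\cap B_{r_0}(x)$. By \eqref{remove},
\[
|A|\,\big(|E\cap B_{R/2}(x)|-|A|\big)\le P_s(B_{r_0})+\Lambda|A|.
\]
Thus \eqref{density} gives $|E\cap B_{R/2}(x)|\le C$, and \eqref{massbound} follows by covering.

We define the droplets as the sets $E\cap U$, where $U$ is a connected component of the open $1$-neighborhood of $\spt E$. They have mutual distances at least $2$ and volumes at least $c_0$. Suppose that $U$ contains $x\in\spt E$ and a point outside $B_t(x)$, with $t\le R/2$. Then $U$ meets the spheres $\partial B_{4i-2}(x)$ for $1\le i\le t/4$. So $B_t(x)$ contains $\lfloor t/4\rfloor$ disjoint balls of radius $r_0$ centered on $\spt E$, and $c_0\lfloor t/4\rfloor\le C$. If $R_1$ is large, this bounds the diameter of $U$, and hence also the volume of the droplet.
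\end{proof}

We enlarge $C_0$, if necessary, so that the ball of volume $C_0$ has diameter at most $C_0$.

\section{Nonexistence of minimizers for large volumes}\label{secNon}
As in \cite{FKN,On}, we average \eqref{cut} over all half-spaces. As in \cite{FN}, we then use that a minimizer has at least linear volume growth.

\begin{proof}[Proof of Theorem \ref{thmNon}]
By $(\mathrm{g}2)$ there are $\beta>1$ and $R>0$ such that $g(r)\ge\beta r^{-N-s}$ for $r\ge R$. Let $E$ be a minimizer of volume $m\ge1$, and let $d$ be the diameter of $\spt E$. We apply \eqref{cut} to $A=E\cap\{x\cdot\nu<t\}$ and integrate over $t\in\R$ and $\nu\in\mathbb S^{N-1}$. This gives
\[
\int_E\int_E|x-y|\,g(x-y)\,dx\,dy\le\int_E\int_E|x-y|^{1-N-s}\,dx\,dy<\infty .
\]
We absorb the part of the right-hand side where $|x-y|\ge R$, and obtain
\begin{equation}\label{slice}
(1-\beta^{-1})\int_E\int_{E\setminus B_R(x)}|x-y|\,g(x-y)\,dy\,dx\le\frac{|\partial B_1|R^{1-s}}{1-s}\,m .
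\end{equation}

Let $x\in\spt E$. Some point of $\spt E$ has distance at least $d/2$ from $x$. If $t>0$ and $t+R<d/2$, the shell $\{t\le|y-x|\le t+R\}$ meets $\spt E$, since otherwise $A=E\cap B_t(x)$ would violate \eqref{cut}. Set $b\coloneqq R+2r_0$. By \eqref{density}, each shell $\{kb<|y-x|<(k+1)b\}$ with $k\ge1$ and $(k+1)b\le d/2$ contains a volume at least $c_0$ of $E$. Since $g$ is non-increasing,
\[
\int_{E\setminus B_R(x)}|x-y|\,g(x-y)\,dy\ge c_0\sum_{k\ge1,\ (k+1)b\le d/2}kb\,g((k+1)b)\ge\frac{c_0}{3b}\int_{2b}^{d/2}r\,g(r)\,dr .
\]
By \eqref{slice} we conclude that
\begin{equation}\label{diam}
\int_{2b}^{d/2}r\,g(r)\,dr\le C_*,
\end{equation}
where $b$ and $C_*$ depend only on $N,s,\beta,R$ and an upper bound for $\Lambda$. If $\int_{2b}^\infty r\,g(r)\,dr>C_*$, this bounds $d$, and hence $m$. Under $(\mathrm{g}3)$ this is always the case.

Let now $N\ge3$ and $g(x)=|x|^{-\alpha}$. The case $\alpha\le2$ is already covered. For $2<\alpha\le5/2$ we can take $\beta=2$ and $R=4$, and $\Lambda$ is bounded uniformly in $\alpha$. Thus $b$ and $C_*$ do not depend on $\alpha$, while $\int_{2b}^\infty r^{1-\alpha}\,dr\to\infty$ as $\alpha\downarrow2$.
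\end{proof}

\section{Energy of rows and rings}\label{secPoly}
In this section we fix $\alpha\in(2,3)$ and study the discrete energy to which our problem will be reduced. We set $a_1\coloneqq0$ and
\[
a_k\coloneqq k^{-\alpha},\quad b_k\coloneqq-\tfrac\alpha2k^{-\alpha-2}\quad(k\ge2),\qquad b_1\coloneqq-\sum_{k\ge2}k^2b_k .
\]
Because $\alpha>2$, we have
\begin{equation}\label{tension}
\sum_{k\ge1}k^2b_k=0,\qquad\sum_{k\ge1}k^3|b_k|<\infty .
\end{equation}
We also set $A_0\coloneqq\sum_{k\ge1}a_k$, $B_0\coloneqq\sum_{k\ge1}b_k>0$, and
\[
\ell_k(u)\coloneqq a_k+b_k(u-k^2)\quad(k\ge1),\qquad\omega(u)\coloneqq\sup_{k\ge2}\ell_k(u)\quad(u\ge0).
\]
For $k\ge2$, $\ell_k$ is the tangent to $u^{-\alpha/2}$ at $u=k^2$. So $\omega$ is positive, convex, decreasing and Lipschitz, and
\begin{equation}\label{omega}
\lim_{u\to\infty}u^{\alpha/2}\omega(u)=1,\qquad|\omega'(u)|\le Cu^{-\alpha/2-1},\qquad\omega(u)=\ell_k(u)\ \text{ if }k\ge2,\ |u-k^2|\le c_1k,
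\end{equation}
for some $c_1=c_1(\alpha)>0$. For the last property, note that $\ell_k$ and $\ell_{k+1}$ cross at the barycenter of $[k^2,(k+1)^2]$ with respect to the weight $(u^{-\alpha/2})''$, which varies on this interval by a bounded factor.

\subsection{Straight rows}
We consider $n$-periodic sequences $M_j>0$, $q_j\in[0,1]$ and $\lambda_j\in[\frac12,\frac32]$. They will represent masses, variances and squared bond lengths. Sums over $j$ and the $\ell^2$-norm $\|\cdot\|$ are taken over one period, and $(D\lambda)_j\coloneqq\lambda_{j+1}-\lambda_j$. We define $Q_j\coloneqq M_jq_j$ and
\[
v_{j,k}\coloneqq k\sum_{i=j}^{j+k-1}\lambda_i+q_j+q_{j+k},\qquad S\coloneqq\sum_{k\ge1}\sum_jM_jM_{j+k}\,\ell_k(v_{j,k}).
\]
Notice that $|\ell_k(v_{j,k})|\le Ck^{-\alpha}$.

\begin{lemma}\label{lemRow}
Let $M_j,M_*\in(0,\overline M]$, $Q_*\in\R$ and $z_j\coloneqq(M_j-M_*,Q_j-Q_*)$. With $C=C(\alpha,\overline M)$,
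\[
S\ge\sum_j\big(A_0M_j^2+2B_0M_jQ_j\big)-C\|z\|^2-C\|z\|\,\|D\lambda\| .
\]
\end{lemma}
\begin{proof}
We split $S=S_1+S_2+S_3$ according to
\[
\ell_k(v_{j,k})=a_k+b_k(q_j+q_{j+k})+b_kk\sum_{i=j}^{j+k-1}(\lambda_i-1),
\]
and we use the identities
\begin{align}
2M_jM_{j+k}&=M_j^2+M_{j+k}^2-(M_j-M_{j+k})^2,\label{polar}\\
M_jM_{j+k}(q_j+q_{j+k})&=M_jQ_j+M_{j+k}Q_{j+k}-(M_j-M_{j+k})(Q_j-Q_{j+k}).\nonumber
\end{align}
They give $S_1+S_2\ge\sum_j(A_0M_j^2+2B_0M_jQ_j)-C\|z\|^2$. By \eqref{polar} and \eqref{tension},
\[
S_3\ge\frac12\sum_jM_j^2\,\Theta_j-C\|z\|^2,\qquad\Theta_j\coloneqq\sum_{k\ge1}b_kk\sum_{i=-k}^{k-1}(\lambda_{j+i}-\lambda_j).
\]
Here the first identity in \eqref{tension} has allowed us to replace $\lambda_{j+i}-1$ by $\lambda_{j+i}-\lambda_j$. Since $\sum_j\Theta_j=0$, we may replace $M_j^2$ by $M_j^2-M_*^2$. Finally, $\|\Theta\|\le\sum_kk^3|b_k|\,\|D\lambda\|$, and the Cauchy--Schwarz inequality concludes the proof.
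\end{proof}

\subsection{Closed polygons}
Suppose now that $\lambda_j=|x_{j+1}-x_j|^2$, where $x_j\in\R^N$ is $n$-periodic. For $\varepsilon\in(0,\frac12)$ we set
\begin{gather*}
u_{j,k}\coloneqq|x_{j+k}-x_j|^2+q_j+q_{j+k},\\
\mathcal R_\varepsilon\coloneqq\sum_{\varepsilon n\le k<n/2}\sum_jM_jM_{j+k}\,\omega(u_{j,k})-\sum_{k\ge\varepsilon n}\sum_jM_jM_{j+k}\,\ell_k(v_{j,k}).
\end{gather*}
The corresponding quantity for the circle of unit length is
\[
J_\varepsilon\coloneqq\int_\varepsilon^{1/2}\Big(\frac{\sin\pi r}{\pi}\Big)^{-\alpha}dr-\int_\varepsilon^\infty r^{-\alpha}\,dr .
\]
We integrate the identity $(\cos x\,\sin^{1-\alpha}x)'=(1-\alpha)\sin^{-\alpha}x+(\alpha-2)\sin^{2-\alpha}x$ over $(\pi\varepsilon,\pi/2)$. Since $\alpha<3$, we find
\begin{equation}\label{J}
J\coloneqq\lim_{\varepsilon\to0}J_\varepsilon=\pi^{\alpha-1}\,\frac{\alpha-2}{\alpha-1}\int_0^{\pi/2}\sin^{2-\alpha}x\,dx>0 .
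\end{equation}

\begin{lemma}\label{lemRing}
Consider a sequence of closed polygons as above with $n\to\infty$ and $\max_j|M_j-1|\to0$. Let $y_n$ be the piecewise affine $1$-periodic curve with $y_n(j/n)=(x_j-x_0)/n$. Along a subsequence, $y_n\to y$ uniformly and $\frac1n\sum_j\lambda_j\to\lambda$. Along this subsequence, for every $\varepsilon\in(0,\frac12)$,
\begin{equation}\label{ringlimit}
\liminf n^{\alpha-2}\mathcal R_\varepsilon\ge\lambda^{-\alpha/2}J_\varepsilon+\Big(\lambda^{-\alpha/2}-1+\frac\alpha2(\lambda-1)\Big)\frac{\varepsilon^{1-\alpha}}{\alpha-1}+\int_\varepsilon^{1/2}\Delta(r)\,dr,
\end{equation}
where
\[
\Delta(r)\coloneqq\int_0^1|y(t+r)-y(t)|^{-\alpha}\,dt-\lambda^{-\alpha/2}\Big(\frac{\sin\pi r}{\pi}\Big)^{-\alpha}\ge0 .
\]
If $\Delta=0$ almost everywhere in $(0,\frac12)$, then $y$ is a circle of length $\sqrt\lambda$.
\end{lemma}
\begin{proof}
The curves $y_n$ are uniformly Lipschitz and $\int_0^1|y_n'|^2=\frac1n\sum_j\lambda_j$. This gives the convergence, and $\int_0^1|y'|^2\le\lambda$.

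By \eqref{omega} and Fatou's lemma, the lower limit of $n^{\alpha-2}$ times the first sum in $\mathcal R_\varepsilon$ is at least $\int_\varepsilon^{1/2}\int_0^1|y(t+r)-y(t)|^{-\alpha}dt\,dr$. In the second sum we may replace $M_jM_{j+k}$ by $1$, because $|\ell_k(v_{j,k})|\le Ck^{-\alpha}$. As $\ell_k$ is affine,
\[
\frac1n\sum_j\ell_k(v_{j,k})=k^{-\alpha}\Big(1-\frac\alpha2\Big(\frac1n\sum_j\lambda_j-1\Big)+O(k^{-2})\Big).
\]
So $n^{\alpha-2}$ times the second sum tends to $(1-\frac\alpha2(\lambda-1))\varepsilon^{1-\alpha}/(\alpha-1)$. This proves \eqref{ringlimit}.

To see that $\Delta\ge0$ we argue as in \cite{Luko,ACFGH}. Expanding $y$ in Fourier series and using $|\sin l\pi r|\le|l|\sin\pi r$, we get
\[
\int_0^1|y(t+r)-y(t)|^2\,dt=4\sum_{l}\sin^2(l\pi r)\,|\hat y_l|^2\le\Big(\frac{\sin\pi r}\pi\Big)^2\int_0^1|y'|^2\le\lambda\Big(\frac{\sin\pi r}\pi\Big)^2 .
\]
Jensen's inequality now gives $\Delta(r)\ge0$. If $\Delta(r)=0$ for some $r\in(0,\frac12)$, then $\hat y_l=0$ for $|l|\ge2$, and $|y(t+r)-y(t)|=\sqrt\lambda\,\sin(\pi r)/\pi$ for all $t$. Thus $y$ is an ellipse with constant chord length, that is, a circle of length $\sqrt\lambda$.
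\end{proof}

We fix $\varepsilon_1\in(0,\frac12)$ with $J_{\varepsilon_1}>\frac34J$. Arguing by contradiction with Lemma \ref{lemRing} for $\lambda=1$, and using the homogeneity in the masses, we find $\eta=\eta(N,\alpha)\in(0,\varepsilon_1/3)$ such that, for every $M_*>0$,
\begin{equation}\label{ringbound}
n\ge\frac1\eta,\quad\max_j|\lambda_j-1|\le\eta,\quad\max_j\Big|\frac{M_j}{M_*}-1\Big|\le\eta\quad\Longrightarrow\quad\mathcal R_{\varepsilon_1}\ge\frac34JM_*^2\,n^{2-\alpha}.
\end{equation}

\section{Existence of minimizers for large volumes}\label{secExist}
In this section we prove Theorem \ref{thmExist}, so that $2<\alpha<\min\{3,N+s\}$. By \eqref{split}, two disjoint sets interact through the kernel $g(x)-|x|^{-N-s}$. Since $|x|^{-N-s}$ is strictly decreasing, this difference can have small wells even though $g$ is monotone. We use three scales. The droplets have size of order $1$. A well at distance $\delta L$ groups them into molecules, and a well at distance $L$ binds the molecules to each other.

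We show that the only cheap configurations are rings of flat molecules, and that a ring of $n$ molecules has an excess energy of order $n^{2-\alpha}$. It follows that a large generalized minimizer consists of a single ring.

The parameters will be chosen in the order
\[
\delta,\qquad w_0,\qquad\varepsilon_0,\qquad L,\qquad\gamma,\qquad\tau .
\]

\subsection{Construction of the kernel}
Let $\delta\in(0,\frac1{20})$ be small, depending only on $N$ and $\alpha$. The required smallness appears in Lemma \ref{lemGeom} and Proposition \ref{propUpper}. We set
\[
\rho\coloneqq\delta^{3/2},\qquad T\coloneqq2+(N+1)C_0^2(1+8/\delta)^N .
\]
We fix a smooth function $w_0:[0,\infty)\to[-N,T]$ such that
\begin{itemize}
\item $w_0(t)=T$ if $t\le2-\delta$, $|t-\delta|\ge\rho$ and $|t-1|\ge\rho$;
\item $w_0(t)=-N$ if $|t-\delta|\le\rho/2$, and $w_0(t)=-1$ if $|t-1|\le\rho/2$;
\item $w_0\ge-1$ on $[\frac12,\infty)$, $w_0\ge0$ on $[\frac32,\infty)$, and $w_0=0$ on $[2-\frac\delta2,\infty)$.
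\end{itemize}
Given $\gamma=(\gamma_1,\gamma_2)$ with $\gamma_2<0$, and $\tau>0$, we define
\[
p(t)\coloneqq\begin{cases}\gamma_1+\gamma_2t^2-2\tau(A_0+B_0t^2)&\text{if }0\le t\le\frac14,\\ \tau\ell_1(t^2)&\text{if }\frac34\le t\le\frac54,\\ \tau\omega(t^2)&\text{if }t\ge\frac32,\end{cases}
\]
and we interpolate affinely in the two gaps. Both $\sup|p|$ and the Lipschitz constant of $p$ are at most $C(|\gamma|+\tau)$, and we assume that they are at most $1$. We put $w\coloneqq w_0+p$.

We choose $\varepsilon_0>0$ with $\varepsilon_0(\operatorname{Lip}w_0+1)\le(N+s)2^{-N-s-1}$, and we set $\sigma\coloneqq2\varepsilon_0L^{-N-s}$. Here $L$ is so large that
\[
\delta L/4\ge R_1,\qquad\sigma(T+1)\le2,\qquad C_0/L\le\rho/100 .
\]
Let $\chi$ be a smooth non-increasing function equal to $1$ on $[0,\delta L/4]$ and to $0$ on $[\delta L/2,\infty)$. Our kernel is
\begin{equation}\label{kernel}
g(r)\coloneqq\chi(r)+(1-\chi(r))\,r^{-N-s}+\frac\sigma2\,w(r/L).
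\end{equation}

This kernel is Lipschitz. It is non-increasing on $[0,\delta L/2]$, where $w_0(r/L)$ is constant and $p(r/L)$ decreases. It is non-increasing on $[\delta L/2,2L]$ by the choice of $\varepsilon_0$, and on $[2L,\infty)$ because $\omega$ decreases. It tends to zero, so it satisfies $(\mathrm{g}1)$. By \eqref{omega} and $\alpha<N+s$,
\begin{equation}\label{tail}
\lim_{r\to\infty}r^\alpha g(r)=\tfrac12\sigma\tau L^\alpha>0 .
\end{equation}
Lemma \ref{lemDrop} applies with $R=\delta L/4$. Moreover, for sets $A,B$ at distance at least $1$,
\begin{equation}\label{inter}
2\capI_g(A,B)-2\capI_s(A,B)\ge\sigma\int_A\int_Bw(|x-y|/L)\,dx\,dy,
\end{equation}
with equality if their distance is at least $\delta L/2$.

We denote by $\capE_0$ the energy obtained by taking $p=0$ in \eqref{kernel}. A set of volume $\mu$ and diameter at most $C_0$ has $\capE_0$-energy at least
\[
f(\mu)\coloneqq\kappa\mu^\theta+(1+\sigma T/2)\mu^2,
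\]
with equality for balls.

\subsection{The optimal molecule}
For a bounded set $F$ of positive volume, let $Lx_F$ be its barycenter, and let
\[
M(F)\coloneqq|F|,\qquad Q(F)\coloneqq\int_F|y/L-x_F|^2\,dy,\qquad q(F)\coloneqq Q(F)/M(F).
\]
The mean value of $|x-y|^2/L^2$ over $F\times F'$ is $|x_F-x_{F'}|^2+q(F)+q(F')$. If $F$ has diameter at most $L/4$, we define
\begin{equation}\label{Psi}
\Psi(F)\coloneqq\capE(F)-\sigma M^2+\sigma\tau\big(A_0M^2+2B_0MQ\big).
\end{equation}
For a thin $F$, this is the energy per period of an infinite straight stack of copies of $F$. By the definition of $p$ on $[0,\frac14]$,
\begin{equation}\label{Psi2}
\Psi(F)=\capE_0(F)-\sigma M^2+\tfrac\sigma2\gamma_1M^2+\sigma\gamma_2MQ,
\end{equation}
which does not depend on $\tau$.

Let $\mathcal M$ be the class of sets $F$ with $C_0^{-1}\le|F|\le NC_0$ that are contained, up to a rigid motion, in $\{|y|\le2\delta L,\ |y_1|\le C_0\}$. We set
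\[
e(\gamma)\coloneqq\min_{F\in\mathcal M}\Psi(F)/M(F).
\]
The minimum is attained, by the compactness of sets of bounded fractional perimeter in a bounded region and by lower semicontinuity.

\begin{lemma}\label{lemGeneric}
For almost every $\gamma$ there are $c_*>0$ and $M_*,Q_*$, independent of $\tau$, such that
\begin{equation}\label{growth}
\Psi(F)-e(\gamma)M(F)\ge c_*\big((M(F)-M_*)^2+(Q(F)-Q_*)^2\big)\qquad\text{for all }F\in\mathcal M .
\end{equation}
\end{lemma}
\begin{proof}
We use \eqref{Psi2} to define $e$ on all of $\R^2$. The function $\Psi/M$ is affine in $\gamma$, with gradient $\zeta(F)\coloneqq(\frac\sigma2M,\sigma Q)$, which is bounded on $\mathcal M$. Hence $e$ is concave and Lipschitz. By Alexandrov's theorem \cite{EG}, it has a second-order expansion at almost every point. At such a point there is $C>0$ such that
\[
e(\gamma+t)\ge e(\gamma)+\nabla e(\gamma)\cdot t-C|t|^2\qquad\text{for all }t\in\R^2 .
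\]
The left-hand side is at most $\Psi(F)/M(F)+\zeta(F)\cdot t$. Optimizing in $t$, we get
\[
\Psi(F)/M(F)-e(\gamma)\ge|\zeta(F)-\nabla e(\gamma)|^2/(4C).\qedhere
\]
\end{proof}

We fix such a $\gamma$, with $\gamma_2<0$ and $|\gamma|$ smaller than a constant depending on $N,s,\alpha$. We write $e_*\coloneqq e(\gamma)$, and we let $F_*\in\mathcal M$ be a minimizer. By \eqref{growth}, $|F_*|=M_*$. The \emph{excess} of a set $G$ is
\[
X(G)\coloneqq\capE(G)-e_*|G| .
\]

We need one explicit bound on $e_*$. Take $N$ balls of volume $\mu\in[C_0^{-1},C_0]$ centered at the vertices of a regular $(N-1)$-simplex with side $\delta L$. Their union belongs to $\mathcal M$, and its $\capE_0$-energy is $Nf(\mu)-\sigma N\binom N2\mu^2$. By \eqref{Psi2},
\begin{equation}\label{test}
e_*\mu\le f(\mu)-\tfrac\sigma2(N^2+N)\mu^2+C\sigma|\gamma|\qquad\text{for all }\mu\in[C_0^{-1},C_0],
\end{equation}
with $C=C(N,s)$.

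\subsection{Structure of generalized minimizers}
Let $E$ be a component of a generalized minimizer of volume $m\ge1$. The \emph{center} of a droplet $F$ is the rescaled barycenter $x_F$. If $x,y$ belong to two droplets, then $|x-y|/L$ differs from the distance between the centers by at most $2C_0/L\le\rho/50$.

\begin{lemma}\label{lemDist}
The distance $t$ between the centers of two distinct droplets of $E$ satisfies
\[
|t-\delta|<2\rho,\qquad\text{or}\qquad|t-1|<2\rho,\qquad\text{or}\qquad t>2-2\delta .
\]
\end{lemma}
\begin{proof}
Otherwise $w(|x-y|/L)\ge T-1$ on the product of the two droplets, say $F\times F'$. In general, $w\ge-(N+1)$ on $[0,2]$ and $w>0$ on $[2,\infty)$. By \eqref{inter} and \eqref{massbound},
\[
2(\capI_g-\capI_s)(F,E\setminus F)\ge\sigma|F|\Big((T-1)|F'|-(N+1)C_0(1+8/\delta)^N\Big)>0 .
\]
This contradicts \eqref{cut}.
\end{proof}

For small $\delta$, Lemma \ref{lemDist} and the triangle inequality show that ``having centers at distance less than $2\delta$'' is an equivalence relation among droplets. We call the union of an equivalence class a \emph{molecule}. For the same reason, given two molecules, either all the distances between their centers are in $(1-2\rho,1+2\rho)$, or all are larger than $2-2\delta$. In the first case we say that they are \emph{bonded}. A \emph{cluster} is a connected component of the resulting graph, and we identify it with the union of its molecules.

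By \eqref{inter} and Jensen's inequality, the interaction $2\capI_g-2\capI_s$ between two molecules $F,F'$ is at least
\begin{equation}\label{pair}
\sigma M(F)M(F')\times\begin{cases}-1+\tau\ell_1(u)&\text{if they are bonded},\\ \tau\omega(u)&\text{otherwise},\end{cases}
\end{equation}
where $u=|x_F-x_{F'}|^2+q(F)+q(F')$. In particular, different clusters repel each other.

\begin{lemma}\label{lemGeom}
If $\delta$ is small, depending on $N$ and $\alpha$, every cluster is of one of the following types.
\begin{itemize}
\item[(i)] It consists of $\nu+1$ mutually bonded molecules, with $0\le\nu\le N$, and each molecule has at most $N+1-\nu$ droplets.
\item[(ii)] It is a path or a cycle of molecules $F_1,\dots,F_n\in\mathcal M$, and bonded molecules satisfy $\big||x_{F_i}-x_{F_j}|^2-1\big|\le\eta$. In the case of a cycle, $n\ge1/\eta$.
\end{itemize}
\end{lemma}
\begin{proof}
In each molecule $F$ we choose one droplet center $y_F$. Let $y$ be another center in $F$, and let $F'$ be bonded to $F$. Both $|y_{F'}-y|^2$ and $|y_{F'}-y_F|^2$ equal $1+O(\rho)$. Subtracting, we get
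\[
(y_{F'}-y_F)\cdot\frac{y-y_F}{\delta}=O(\sqrt\delta).
\]
Suppose that $F$ has $j$ droplets and $\nu$ mutually bonded neighbors. Consider the $j-1$ vectors $(y-y_F)/\delta$ and the $\nu$ vectors $y_{F'}-y_F$. Up to errors $O(\sqrt\delta)$ in each entry, their Gram matrix consists of two diagonal blocks, with entries $1$ on the diagonal and $\frac12$ off the diagonal. The eigenvalues of such blocks are at least $\frac12$. For small $\delta$, any $N+1$ of these vectors would be linearly independent. Therefore
\begin{equation}\label{count}
j-1+\nu\le N .
\end{equation}

Let $F',F''$ be two neighbors of $F$. The scalar product of $y_{F'}-y_F$ and $y_{F''}-y_F$ is $\frac12+O(\delta)$ if they are bonded, and $-1+O(\delta)$ otherwise. In the second case $F$ has no third neighbor, because the scalar products of a third vector with these two would be almost opposite. So either the neighbors of $F$ are mutually bonded, or there are exactly two of them and they are not bonded.

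If a cluster contains a triangle, it follows that it is a complete graph. By \eqref{count}, clusters that are complete graphs are of type (i). In any other cluster all degrees are $1$ or $2$, so it is a path or a cycle. By \eqref{count} with $\nu=1$, each of its molecules has at most $N$ droplets. Their centers lie in a hyperplane, and so the molecule belongs to $\mathcal M$.

Finally, let $\xi_j\coloneqq x_{F_{j+1}}-x_{F_j}$. Then $|\xi_j|=1+O(\delta)$ and $|\xi_j+\xi_{j+1}|\ge2-O(\delta)$, whence $|\xi_{j+1}-\xi_j|\le C\sqrt\delta$. In a cycle $\sum_j\xi_j=0$, which forces $n\ge c/\sqrt\delta$.
\end{proof}

\subsection{Lower bound on the excess}
For a path or a cycle we write $M_j,Q_j,q_j,x_j$ for the quantities associated with $F_j$, and $z_j\coloneqq(M_j-M_*,Q_j-Q_*)$. We use the notation of Section \ref{secPoly}.

\begin{proposition}\label{propLower}
If $\tau$ is small, there is $c_2>0$ such that every cluster $G$ satisfies one of the following alternatives.
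\begin{itemize}
\item[(a)] $X(G)\ge c_2$.
\item[(b)] $G$ is a cycle of $n$ molecules, $\mathcal R_{\varepsilon_1}\ge\frac34JM_*^2n^{2-\alpha}$, and
\begin{equation}\label{cycle}
X(G)\ge\frac{c_*}2\|z\|^2+\sigma\tau\,\mathcal R_\varepsilon\qquad\text{for all }\varepsilon\in[3/n,1/2).
\end{equation}
\end{itemize}
\end{proposition}
\begin{proof}
\emph{Step 1: clusters of type (i).} Let $\mu_i$ be the volumes of the droplets, whose number is at most $(N+1)^2$. We give the weight $N$ to a pair of droplets in the same molecule, and the weight $1$ to any other pair. The total weight of the pairs containing a given droplet is at most
\[
N(N-\nu)+\nu(N+1-\nu)=N^2-\nu(\nu-1)\le N^2 .
\]
From \eqref{inter}, the lower bounds on $w_0$, and $2\mu_i\mu_j\le\mu_i^2+\mu_j^2$, we get
\[
\capE(G)\ge\sum_i\Big(f(\mu_i)-\tfrac\sigma2N^2\mu_i^2\Big)-C\sigma(|\gamma|+\tau).
\]
By \eqref{test}, $X(G)\ge\sigma\big(C_0^{-2}-C(|\gamma|+\tau)\big)$, where $C=C(N,s,\alpha)$. Thus (a) holds if $|\gamma|$ and $\tau$ are small.

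\emph{Step 2: a common estimate for paths and cycles.} We extend $M_j$, $q_j$ and $\lambda_j=|x_{j+1}-x_j|^2$ to $n$-periodic sequences; in the case of a path we set $\lambda_n\coloneqq1$. For $1\le j\le n$ and $k\ge1$, we call $(j,k)$ \emph{real} if $j+k\le n$ in the case of a path, and if $k<n/2$ in the case of a cycle. Different real pairs correspond to different pairs of molecules $F_j,F_{j+k}$. All bonds are included, and they correspond to $k=1$.

For a real pair, let $u_{j,k}\coloneqq|x_{j+k}-x_j|^2+q_j+q_{j+k}$. By the Cauchy--Schwarz inequality, $u_{j,k}\le v_{j,k}$, with equality if $k=1$. We define
\[
Y_k\coloneqq\sum_{j:\,(j,k)\text{ real}}M_jM_{j+k}\big(\omega(u_{j,k})-\ell_k(v_{j,k})\big)\quad(k\ge2),\qquad Z\coloneqq\sum_{(j,k)\text{ not real}}M_jM_{j+k}\,\ell_k(v_{j,k}).
\]
Since $\omega\ge\ell_k$, each bracket is at least $|b_k|(v_{j,k}-u_{j,k})$, so $Y_k\ge0$. In both cases at most $2k$ pairs with a given $k$ are not real. Hence $Z\le C\sum_kk^{1-\alpha}\le C$.

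For $k=2$ we have $v_{j,2}-u_{j,2}=|\xi_{j+1}-\xi_j|^2\ge\frac19(\lambda_{j+1}-\lambda_j)^2$, where $\xi_j=x_{j+1}-x_j$. Let $\iota=1$ for a path and $\iota=0$ for a cycle. Then
\begin{equation}\label{gradient}
\|D\lambda\|^2\le CY_2+2\iota .
\end{equation}
Moreover,
\[
\sum_{j:\,(j,1)\text{ real}}M_jM_{j+1}\le\sum_jM_j^2-\iota\,C_0^{-2}.
\]
We sum \eqref{pair} over the real pairs and discard the remaining pairs of molecules, whose interaction is positive. This gives
\[
\capE(G)\ge\sum_j\big(\capE(F_j)-\sigma M_j^2\big)+\iota\,\sigma C_0^{-2}+\sigma\tau\Big(S+\sum_{k\ge2}Y_k-Z\Big).
\]
By Lemma \ref{lemRow}, \eqref{Psi} and \eqref{growth},
\[
X(G)\ge c_*\|z\|^2+\iota\,\sigma C_0^{-2}+\sigma\tau\Big(\sum_{k\ge2}Y_k-Z-C\|z\|^2-C\|z\|\,\|D\lambda\|\Big).
\]
By \eqref{gradient} and Young's inequality, $C\|z\|\,\|D\lambda\|\le Y_2+\iota+C'\|z\|^2$. None of the constants depends on $\tau$. Thus, for small $\tau$,
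\begin{equation}\label{master}
X(G)\ge\frac{c_*}2\|z\|^2+\frac\iota2\,\sigma C_0^{-2}+\sigma\tau\Big(\sum_{k\ge3}Y_k-Z\Big).
\end{equation}

\emph{Step 3: conclusion.} Recall that $Y_k\ge0$ and $Z\le C$. If $G$ is a path, or if $\|z\|\ge\eta M_*$, then \eqref{master} gives (a) for small $\tau$. Otherwise $G$ is a cycle with $|M_j/M_*-1|\le\eta$. Dropping the terms $Y_k$ with $k<\varepsilon n$ in \eqref{master}, we obtain \eqref{cycle}. The bound on $\mathcal R_{\varepsilon_1}$ follows from Lemma \ref{lemGeom} and \eqref{ringbound}.
\end{proof}

From now on $\tau$ is fixed, and so is the kernel $g$. Notice that $\varepsilon_1n\ge3$ in case (b), so that every cluster has positive excess.

\subsection{Upper bound and conclusion}
\begin{proposition}\label{propUpper}
As $m\to\infty$,
\[
E_{s,g}[m]\le e_*m+\sigma\tau M_*^2\,(J+o(1))\,(m/M_*)^{2-\alpha}.
\]
\end{proposition}
\begin{proof}
The function $\phi(t)\coloneqq\Psi(tF_*)-e_*|tF_*|$ is smooth near $t=1$ by \eqref{Psi2}, and $\phi(1)=0$. We choose $n$ equal to $\lfloor m/M_*\rfloor$ or to $\lceil m/M_*\rceil$ in such a way that $t\coloneqq(m/(nM_*))^{1/N}$ satisfies $\phi'(1)(t-1)\le0$. Then $F\coloneqq tF_*$ has volume $M=m/n$, and
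\begin{equation}\label{mismatch}
n\Psi(F)\le e_*m+C/n .
\end{equation}

We place $n$ copies of $F$ with their barycenters at the vertices of a regular planar $n$-gon of side $L$. The thin direction of each copy is taken tangent to the circumscribed circle. Two vertices that are $k\le n/2$ steps apart have distance $LD_k$, where $D_k\coloneqq\sin(\pi k/n)/\sin(\pi/n)$. We have
\[
2k/\pi\le D_k\le k,\qquad k^2-D_k^2\le Ck^4/n^2 .
\]
For points $x,y$ in the two corresponding copies, $(x-y)/L=D_k\mathbf e+\zeta$, where $\mathbf e$ is the unit direction of the chord and $|\zeta|\le9\delta$. If $k\le2$, then $|\zeta\cdot\mathbf e|\le5C_0/L+o(1)\le\rho/10$ for large $n$. Recall that $\delta^2\ll\rho\ll\delta$. So, for small $\delta$ and large $n$,
\[
\big||x-y|/L-1\big|\le\rho/2\quad\text{if }k=1,\qquad|x-y|/L\ge2-\delta/2\quad\text{if }k\ge2 .
\]
In particular, the copies are disjoint, and two adjacent copies have interaction exactly $\sigma M^2(-1+\tau\ell_1(1+2q))$, where $q=q(F)$.

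For $k\ge2$ we write $|x-y|^2/L^2=D_k^2+h$. The function $h$ has mean value $2q$, and $|h|\le C\delta k$. If $\delta$ is small, \eqref{omega} gives $\omega(k^2+h)=\ell_k(k^2+h)$. Hence the interaction of the two copies is at most $\sigma\tau M^2(\ell_k(k^2+2q)+d_k)$, where
\[
d_k\coloneqq\sup_{|h|\le C\delta k}\big(\omega(D_k^2+h)-\omega(k^2+h)\big),\qquad0\le d_k\le Ck^{2-\alpha}n^{-2}.
\]
There are at most $n$ pairs of copies for each $k$. By \eqref{Psi}, the energy of the union is at most
\[
n\Psi(F)+\sigma\tau M^2\,n\Big(\sum_{2\le k\le n/2}d_k-\sum_{k>n/2}\ell_k(k^2+2q)\Big).
\]
If $k/n\to r\in(0,\frac12)$, then $n^\alpha d_k\to(\sin(\pi r)/\pi)^{-\alpha}-r^{-\alpha}$ by \eqref{omega}. Also $n^\alpha d_k\le C(k/n)^{2-\alpha}$, and $r^{2-\alpha}$ is integrable at the origin. By dominated convergence, the bracket equals $(J+o(1))n^{1-\alpha}$. We conclude by \eqref{mismatch}, since $1/n=o(n^{2-\alpha})$.
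\end{proof}

\begin{proof}[Proof of Theorem \ref{thmExist}]
Take any generalized minimizer of volume $m\ge1$; one exists by Theorem \ref{thmNO}. Let $G_1,\dots,G_K$ be the clusters of all its components. Since different clusters repel each other, Proposition \ref{propUpper} gives
\begin{equation}\label{final}
\sum_{i=1}^KX(G_i)\le E_{s,g}[m]-e_*m\le\sigma\tau M_*^2\,(J+o(1))\,(m/M_*)^{2-\alpha}.
\end{equation}
All the terms on the left are positive, and the right-hand side tends to zero. So, for large $m$, every cluster satisfies alternative (b) of Proposition \ref{propLower}. By \eqref{cycle}, the volumes of all the molecules converge uniformly to $M_*$. Thus $G_i$ has at most $(1+o(1))m/M_*$ molecules. As $\alpha>2$, it follows that
\[
X(G_i)\ge\sigma\tau M_*^2\,\big(\tfrac34J-o(1)\big)\,(m/M_*)^{2-\alpha}.
\]
Comparing with \eqref{final}, we get $K=1$ for large $m$. Hence the generalized minimizer has only one component, which is a minimizer of Problem \eqref{problem}.

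For the second statement, let $\tilde g\coloneqq1$ in $B_{2L}$ and $\tilde g\coloneqq g$ elsewhere. This kernel satisfies $(\mathrm{g}1)$ and the assumptions of Lemma \ref{lemDrop}, and $\tilde g(r)>r^{-N-s}$ for all $r>1$. By \eqref{cut}, a minimizer of volume $m\ge1$ consists of a single droplet. So there is none if $m>C_0$.

It remains to normalize the limit in \eqref{tail}. For $\beta>0$, the kernel $g_\beta(x)\coloneqq\beta^{N+s}g(\beta x)$ satisfies $\capE_{s,g}(\beta E)=\beta^{N-s}\capE_{s,g_\beta}(E)$. Replacing $g$ by $g_\beta$ multiplies the limit by $\beta^{N+s-\alpha}$. We can therefore make it equal to $1$, and we rescale $\tilde g$ in the same way.
\end{proof}

\section{Asymptotic behavior of minimizers for large volumes}\label{secAsym}
We now combine the upper bound \eqref{final} with the equality case of Lemma \ref{lemRing}. The statement of Theorem \ref{thmAsym} is invariant under the last rescaling, so we work with the kernel \eqref{kernel}.

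\begin{proof}[Proof of Theorem \ref{thmAsym}]
The decomposition into pieces is given by Lemma \ref{lemDrop}. Consider any sequence of minimizers $E_m$ with $m\to\infty$. The previous proof applies to each of them. It shows that, for large $m$, $E_m$ is a single cycle of $n$ molecules, with
\[
\max_j|M_j-M_*|\to0,\qquad n=(1+o(1))\,m/M_* .
\]
By \eqref{cycle} and \eqref{final}, for every fixed $\varepsilon\in(0,\frac12)$ and large $m$,
\begin{equation}\label{sandwich}
\sigma\tau\,\mathcal R_\varepsilon\le E_{s,g}[m]-e_*m\le\sigma\tau M_*^2\,(J+o(1))\,n^{2-\alpha}.
\end{equation}
We apply Lemma \ref{lemRing} with the masses $M_j/M_*$. Along a subsequence we obtain a curve $y$ and a number $\lambda$ such that, for all $\varepsilon\in(0,\frac12)$,
\[
\lambda^{-\alpha/2}J_\varepsilon+\Big(\lambda^{-\alpha/2}-1+\frac\alpha2(\lambda-1)\Big)\frac{\varepsilon^{1-\alpha}}{\alpha-1}+\int_\varepsilon^{1/2}\Delta(r)\,dr\le J .
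\]
The bracket is positive unless $\lambda=1$. Letting $\varepsilon\to0$ and using \eqref{J}, we find first that $\lambda=1$, and then that $\Delta=0$ almost everywhere. Thus $y$ is a circle of unit length.

Every point of $\spt E_m$ is within distance $L$ of one of the points $Lx_j$, and conversely. Therefore, after a translation, $m^{-1}\spt E_m$ converges in the Hausdorff distance to a circle of radius $R_*=L/(2\pi M_*)$. Moreover, \eqref{sandwich} and \eqref{ringlimit} with $\lambda=1$ give, as $\varepsilon\to0$,
\[
m^{\alpha-2}\big(E_{s,g}[m]-e_*m\big)\to\sigma\tau M_*^{\alpha}J>0 .
\]
Neither $R_*$ nor this limit depends on the subsequence, and the proof is complete.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ACFGH} A. Abrams, J. Cantarella, J. H. G. Fu, M. Ghomi, R. Howard, \emph{Circles minimize most knot energies}, Topology 42 (2003), 381--394.
\bibitem{BMP} L. Bronsard, B. Merlet, M. Pegon, \emph{Symmetry breaking in the liquid drop model with screened interactions}, arXiv:2510.11893.
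\bibitem{CRS} L. Caffarelli, J.-M. Roquejoffre, O. Savin, \emph{Nonlocal minimal surfaces}, Comm. Pure Appl. Math. 63 (2010), 1111--1144.
\bibitem{CDR} X. Cheng, S. Daneri, E. Runa, \emph{On the existence of minimizers for the generalized liquid drop model}, arXiv:2610.40500.
\bibitem{CG} O. Chodosh, M. Gianocca, \emph{No compromise in the liquid drop model}, arXiv:2608.11517.
\bibitem{Con} R. Connelly, \emph{Rigidity and energy}, Invent. Math. 66 (1982), 11--33.
\bibitem{EG} L. C. Evans, R. F. Gariepy, \emph{Measure Theory and Fine Properties of Functions}, CRC Press, 1992, Section 6.4.
\bibitem{FFMMM} A. Figalli, N. Fusco, F. Maggi, V. Millot, M. Morini, \emph{Isoperimetry and stability properties of balls with respect to nonlocal energies}, Comm. Math. Phys. 336 (2015), 441--507.
\bibitem{FKN} R. L. Frank, R. Killip, P. T. Nam, \emph{Nonexistence of large nuclei in the liquid drop model}, Lett. Math. Phys. 106 (2016), 1033--1036.
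\bibitem{FN} R. L. Frank, P. T. Nam, \emph{Existence and nonexistence in the liquid drop model}, Calc. Var. Partial Differential Equations 60 (2021), 223.
\bibitem{FS} R. L. Frank, R. Seiringer, \emph{Non-linear ground state representations and sharp Hardy inequalities}, J. Funct. Anal. 255 (2008), 3407--3430.
\bibitem{KM} H. Kn\"upfer, C. B. Muratov, \emph{On an isoperimetric problem with a competing nonlocal term II: The general case}, Comm. Pure Appl. Math. 67 (2014), 1974--1994.
\bibitem{LO} J. Lu, F. Otto, \emph{Nonexistence of a minimizer for Thomas--Fermi--Dirac--von Weizs\"acker model}, Comm. Pure Appl. Math. 67 (2014), 1605--1617.
\bibitem{Luko} G. L\"uk\H{o}, \emph{On the mean length of the chords of a closed curve}, Israel J. Math. 4 (1966), 23--32.
\bibitem{MPR} D. Mazzoleni, A. Pratelli, B. Ruffini, \emph{Some remarks on nonexistence in the Gamow liquid drop model}, arXiv:2610.16306.
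\bibitem{NO} M. Novaga, F. Onoue, \emph{Existence of minimizers for a generalized liquid drop model with fractional perimeter}, arXiv:2112.14505 (we follow the numbering of the version of December 2021).
\bibitem{NP} M. Novaga, A. Pratelli, \emph{Minimisers of a general Riesz-type problem}, arXiv:2007.02107.
\bibitem{On} F. Onoue, \emph{Nonexistence of minimizers for a nonlocal perimeter functional with a Riesz and a background potential}, arXiv:1910.01537.
\bibitem{Pegon} M. Pegon, \emph{Large mass minimizers for isoperimetric problems with integrable nonlocal potentials}, arXiv:2003.01165.
\bibitem{Theil} F. Theil, \emph{A proof of crystallization in two dimensions}, Comm. Math. Phys. 262 (2006), 209--236.
\end{thebibliography}

\end{document}
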